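\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnn}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Nonvanishing for Asymptotic Syzygies via Products of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this note is to derive the nonvanishing theorems of Ein, Erman and Lazarsfeld \cite{EEL} from two formal properties of the Koszul differential: it has square zero, and it obeys the Leibniz rule. One short lemma, valid in any graded algebra, handles both Veronese varieties and arithmetically Cohen-Macaulay schemes.

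Let $X$ be a projective scheme of dimension $n\ge 1$ over a field $\kk$. Given line bundles $B$ and $L$ on $X$, with $L$ very ample, put $V=H^0(L)$ and $M_q=H^0(B\otimes L^q)$. The Koszul cohomology group $K_{p,q}(X,B;L)$ is the homology of
\[
\Lambda^{p+1}V\otimes M_{q-1}\ \overset{\partial}{\lra}\ \Lambda^{p}V\otimes M_{q}\ \overset{\partial}{\lra}\ \Lambda^{p-1}V\otimes M_{q+1}.
\]
Its dimension is the number of minimal $p^{\text{th}}$ syzygies of degree $p+q$ of the module $\bigoplus M_q$ over $\Sym V$. Ein and Lazarsfeld \cite{EL} discovered that if $X$ is a smooth variety, $1\le q\le n$, and $L$ is very positive, then these groups are non-zero for almost all $p\le\dim V$. Park \cite{Park} later determined the asymptotic shape of the nonvanishing range. The prototype is the theorem of Ottaviani and Paoletti \cite{OP} that
\[
K_{3d-2,2}\big(\PP^2,\OO;\OO(d)\big)\ \ne\ 0\qquad\text{for } d\ge 3. \tag{$*$}
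\]

The simplest approach to such statements that we know of is that of \cite{EEL}, which is explained in the survey \cite{Survey} and adapted to other settings in \cite{Bruce} and \cite{Martinova}. The authors of \cite{EEL} remark that the obvious way to prove $(*)$ would be to exhibit a cycle. Not having one, they pass to an Artinian quotient with the same Betti numbers and look for cycles there.

It turns out that the obvious way works. Let $S=\kk[x,y,z]$ and $f=x^{d-1}y^{d-1}z^2$. Among the monomials of degree $d$, exactly $(d-1)+d+(d-1)=3d-2$ divide $f$. Let $\alpha$ be the wedge product of those divisors that involve $x$, and let $\beta=y^{d-1}z\wedge y^{d-2}z^2$ be the wedge product of the other two. In the Koszul complex $\Lambda^\bullet S_d\otimes S$, every coefficient of $\partial(x^d\wedge\alpha)$ is divisible by $x$, and every coefficient of $\partial(y^d\wedge\beta)$ is divisible by $y$. A cycle stays a cycle when a common factor is removed, and a product of cycles is a cycle. So
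\[
z^2\cdot\frac{\partial(x^d\wedge\alpha)}{x}\wedge\frac{\partial(y^d\wedge\beta)}{y}\ \in\ \Lambda^{3d-2}S_d\otimes S_{2d}
\]
is a cycle, and in it the coefficient of $\alpha\wedge\beta$ is $f$. In a boundary, the coefficient of $\alpha\wedge\beta$ lies in the ideal generated by the remaining monomials of degree $d$. None of these divides $f$, and $(*)$ is proved.

With more factors, the same argument gives the full range of Veronese syzygies found in \cite{EEL} (Theorem~\ref{Veronese}). It also applies directly to an arithmetically Cohen-Macaulay scheme $X\subseteq\PP^N$. Write
\[
\delta=\deg X,\qquad r_d=h^0(\OO_X(d)),\qquad c=\min\{\,t\mid H^n(\OO_X(t-n))=0\,\}.
\]

\begin{theoremnn}
Let $X$ be arithmetically Cohen-Macaulay, and suppose that $1\le q\le n-1$, $b\ge0$ and $d\ge b+q+c+1$. Then $K_{p,q}(X,\OO_X(b);\OO_X(d))\ne0$ whenever
\[
\delta\,(q+b+1)\binom{d+q-1}{q-1}\ \le\ p\ \le\ r_d-(q+1)-\delta\,(d-q-b)\binom{d+n-q-1}{n-q-1}.
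\]
\end{theoremnn}

\noindent This is the main theorem of \cite{EEL}, with the term $\delta(n+1)$ in their upper bound improved to $q+1$. The weights $q=0$ and $q=n$ are included in Theorem~\ref{ACM}.

Three steps of the proof in \cite{EEL} disappear. There is no Artinian reduction, so the Betti numbers of two different rings never have to be compared. There is no second lemma for the Cohen-Macaulay case, where \cite{EEL} expand products in a monomial basis of the coordinate ring. And no resolutions over an Artinian ring are used for the counting, which takes place in the polynomial ring. Since our lemma assumes nothing about depth, it also yields the conjecture at the end of \cite{EEL} for all standard graded algebras and all $b\ge 0$ (Corollary~\ref{general}). That corollary, and nothing else here, uses Hochster's direct summand theorem.

Several ingredients are borrowed. From \cite{EEL} we take the monomial $f$, the observation that $f$ times the wedge of its divisors cannot occur in a boundary, and the estimates by way of a Noether normalization. Dividing a boundary by a common factor is how Ottaviani and Paoletti \cite[Lemma 2.2]{OP} produce syzygies of weight zero, from which they deduce $(*)$ by duality. Bruns, Conca and R\"omer \cite{BCR} use the same device, and they also use products of Koszul cycles to prove vanishing theorems. The point of this note is that products of the Ottaviani--Paoletti cycles give the required classes in every weight.

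\section{Nonvanishing for projective space}

In this section we prove the basic lemma and apply it to $\PP^n$.

Let $R=\bigoplus_{t\ge0}R_t$ be a commutative graded $\kk$-algebra with finite dimensional pieces, and fix $d\ge1$. The Koszul complex $\Lambda^\bullet R_d\otimes_\kk R$ is an exterior algebra over $R$, with the $R$-linear differential
\[
\partial(v_0\wedge\dots\wedge v_s)\ =\ \sum_j(-1)^j\,v_0\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_s\otimes v_j .
\]
By the Leibniz rule, a product of cycles is a cycle. We write $K_{p,q}(R,b;d)$ for the homology at $\Lambda^pR_d\otimes R_{qd+b}$. For the polynomial ring $S=\kk[x_0,\dots,x_n]$ this is $K_{p,q}(\PP^n,\OO(b);\OO(d))$.

The following is \cite[Theorem 2.1]{EEL}; see Remark~\ref{edge} for the small difference in formulation.

\begin{theorem}\label{Veronese}
Suppose that $qd+b=m(d-1)+r$, where $0\le m\le n$ and $0\le r\le d-1$. Then $K_{p,q}(S,b;d)\ne0$ whenever
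{\small
\[
\binom{m+d}{m}-\binom{m+d-r-1}{m}-m\ \le\ p\ \le\ \binom{n+d}{n}-\binom{n-m+d}{n-m}+\binom{n-m+r}{n-m}-m-1 .
\]}
\end{theorem}

We begin with the cycles of \cite{OP}. Suppose that $v_0,\dots,v_s\in R_d$ have a homogeneous common factor $g$, and choose $h_j\in R_{d-\deg g}$ with $v_j=gh_j$. Then
\begin{equation}\label{divided}
\frac{\partial(v_0\wedge\dots\wedge v_s)}{g}\ :=\ \sum_j(-1)^j\,v_0\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_s\otimes h_j
\end{equation}
is a cycle. Indeed, in its differential the wedge omitting $v_i$ and $v_j$ appears twice, with coefficients $gh_ih_j$ and $-gh_ih_j$.

\begin{lemma}\label{key}
Let $u_0,\dots,u_m\in R_d$ be linearly independent, and let $u_i=f_ig_i$ be homogeneous factorizations such that $f=f_0\cdots f_m$ has degree $qd+b$. Put $I=(g_0,\dots,g_m)$, and let $J\subseteq R$ be a homogeneous ideal with
\[
u_0,\dots,u_m\in J,\qquad f\notin J,\qquad I_d+J_d=R_d .
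\]
Then $K_{p,q}(R,b;d)\ne0$ whenever
\[
\dim(R/J)_d\ \le\ p\ \le\ \dim I_d-m-1 .
\]
\end{lemma}

\begin{proof}
The space $I_d$ is spanned by multiples of the individual $g_i$, and it maps onto $(R/J)_d$. Choose such multiples mapping to a basis of $(R/J)_d$. Together with the $u_i\in I_d\cap J_d$ they are linearly independent. By adding further multiples of the $g_i$, we obtain $w_1,\dots,w_p\in I_d$ which span $R_d$ modulo $J_d$, with $u_0,\dots,u_m,w_1,\dots,w_p$ still independent. Complete this list to a basis of $R_d$ using elements of $J_d$. Wedges of basis vectors then form an $R$-basis of the Koszul complex, and we consider the coefficient of
\[
\omega\ =\ w_1\wedge\dots\wedge w_p .
\]

\emph{In any boundary this coefficient lies in $J$.} The only basis elements whose differential involves $\omega$ are, up to sign, the wedges $v\wedge\omega$ with $v$ a basis vector other than the $w_j$. The coefficient of $\omega$ in $\partial(v\wedge\omega)$ is $v$, and $v\in J$.

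\emph{In a suitable cycle it equals $f$.} Order the $w_j$ so that $\omega=\omega_0\wedge\dots\wedge\omega_m$, where $\omega_i$ is a possibly empty wedge of multiples of $g_i$. By \eqref{divided} we have cycles
\[
\gamma_i\ =\ \frac{\partial(u_i\wedge\omega_i)}{g_i}\ =\ \omega_i\otimes f_i\ +\ (\text{terms having $u_i$ as a wedge factor}).
\]
Their product $\gamma_0\wedge\dots\wedge\gamma_m$ is a cycle in $\Lambda^pR_d\otimes R_{qd+b}$ in which $\omega$ has coefficient $f$. As $f\notin J$, it is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Veronese}]
Take $u_i=x_i^d$, factored as $x_i^{d-1}\cdot x_i$ for $i<m$ and as $x_m^r\cdot x_m^{d-r}$ for $i=m$. Let $J$ be spanned by the monomials that do not divide $f$. Thus
\begin{equation}\label{data}
\begin{gathered}
f=(x_0\cdots x_{m-1})^{d-1}x_m^r,\qquad I=(x_0,\dots,x_{m-1},\,x_m^{d-r}),\\
J=(x_0^d,\dots,x_{m-1}^d,\,x_m^{r+1},\,x_{m+1},\dots,x_n).
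\end{gathered}
\end{equation}
Clearly $u_i\in J$ and $f\notin J$. The ideal $I+J$ contains $x_m^{r+1}$ and all the variables other than $x_m$, so
\begin{equation}\label{sum}
I_t+J_t=S_t\qquad\text{for all } t>r,
\end{equation}
and in particular for $t=d$. Hence Lemma~\ref{key} applies.

A basis of $(S/J)_d$ consists of the degree $d$ monomials in $x_0,\dots,x_m$, apart from the multiples of $x_m^{r+1}$ and the $m$ powers $x_0^d,\dots,x_{m-1}^d$. A basis of $(S/I)_d$ consists of the degree $d$ monomials in $x_m,\dots,x_n$, apart from the multiples of $x_m^{d-r}$. Therefore
\begin{align*}
\dim(S/J)_d&=\binom{m+d}{m}-\binom{m+d-r-1}{m}-m,\\
\dim I_d&=\binom{n+d}{n}-\binom{n-m+d}{n-m}+\binom{n-m+r}{n-m},
\end{align*}
and the range in the lemma is the asserted one.
\end{proof}

\begin{remark}\label{edge}
In \cite{EEL}, the integers $m$ and $r$ come from dividing $qd+b$ by $d-1$, under the hypothesis $0\le qd+b\le(n+1)(d-1)+1$. The two largest values of $qd+b$ give $m>n$, but then the stated range is empty: its lower end is at least $\binom{m+d-1}{m-1}-m\ge\binom{n+d}{n}-m$, while its upper end is $\binom{n+d}{n}-m-1$. So nothing is lost by assuming $m\le n$. By allowing $r=d-1$ we also obtain the non-zero group with $qd+b=(n+1)(d-1)$ and $p=\binom{n+d}{n}-n-1$.
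\end{remark}

\section{Nonvanishing in the arithmetically Cohen-Macaulay case}

We now apply the same lemma, with the same $f$, $I$ and $J$, to an arithmetically Cohen-Macaulay scheme $X\subseteq\PP^N$ of dimension $n\ge1$. Let $R=\bigoplus H^0(\OO_X(t))$ be its homogeneous coordinate ring, so that
\[
K_{p,q}\big(X,\OO_X(b);\OO_X(d)\big)\ =\ K_{p,q}(R,b;d).
\]
The numbers $\delta$, $c$ and $r_d=\dim R_d$ are as in the Introduction.

\begin{theorem}\label{ACM}
Suppose that $b\ge0$ and $d\ge b+q+c+1$. Then $K_{p,q}(R,b;d)\ne0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $1\le q\le n-1$ and
\[
\delta\,(q+b+1)\binom{d+q-1}{q-1}\ \le\ p\ \le\ r_d-(q+1)-\delta\,(d-q-b)\binom{d+n-q-1}{n-q-1}.
\]
\item[(ii)] $q=n$ and
\[
\delta\,(n+b+1)\binom{d+n-1}{n-1}\ \le\ p\ \le\ r_d-(n+1)-\delta .
\]
\item[(iii)] $q=0$ and
\[
0\ \le\ p\ \le\ r_d-1-\delta\,(d-b)\binom{d+n-1}{n-1}.
\]
\end{enumerate}
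\end{theorem}

\begin{proof}
Extending $\kk$ changes none of the numbers involved, so we may assume that $R$ has a linear system of parameters $x_0,\dots,x_n$. Being Cohen-Macaulay, $R$ is free of rank $\delta$ over the polynomial subring $S=\kk[x_0,\dots,x_n]$, say $R\cong\bigoplus_{j=1}^{\delta}S(-a_j)$ with $a_j\ge 0$. Each $a_j$ is at most $c$, because
\[
\textstyle\bigoplus_jH^n\big(\OO_{\PP^n}(c-n-a_j)\big)\ =\ H^n\big(\OO_X(c-n)\big)\ =\ 0 .
\]
For a homogeneous ideal $\fa\subseteq S$ we have $R/\fa R\cong\bigoplus_j(S/\fa)(-a_j)$, and hence
\begin{equation}\label{transfer}
\fa R\cap S=\fa,\qquad\quad \dim(R/\fa R)_d\ \le\ \delta\cdot\max_{d-c\,\le\, t\,\le\, d}\dim(S/\fa)_t .
\end{equation}

Now take the data \eqref{data} with $m=q$ and $r=q+b$, so that $f$ has degree $qd+b$ and $r<d-c$. The first part of \eqref{transfer} gives $f\notin JR$. The second part, applied to $\fa=I+J$ and combined with \eqref{sum}, gives $(IR)_d+(JR)_d=R_d$. So by Lemma~\ref{key}, $K_{p,q}(R,b;d)\ne0$ for
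\begin{equation}\label{range}
\dim(R/JR)_d\ \le\ p\ \le\ r_d-(q+1)-\dim(R/IR)_d .
\end{equation}
If $q=0$ then $f$ has degree less than $d$, so we may use the ideal generated by $R_d$ in place of $JR$, and the lower bound becomes $0$.

Finally let $t\le d$. Sorting monomials by their exponent of $x_q$, we find
\begin{align*}
\dim(S/J)_t\ &\le\ (r+1)\binom{d+q-1}{q-1} &&\text{if } q\ge1,\\
\dim(S/I)_t\ &\le\ (d-r)\binom{d+n-q-1}{n-q-1} &&\text{if } q\le n-1,
\end{align*}
while $\dim(S/I)_t\le1$ if $q=n$. By \eqref{transfer}, the range \eqref{range} therefore contains the stated one in all three cases.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{EEL} the upper bounds have $r_d'=r_d-\delta(n+1)$ in place of our $r_d-(q+1)$, so the ranges above contain theirs, with one caveat. Part (iii) is printed there without the factor $\delta$ in front of $(d-b)$, although the proof given there produces that factor. It cannot be omitted. For a smooth conic with $b=0$ and $d=4$, the printed range would include $p=1$, whereas $K_{1,0}=\ker(R_4\otimes R_0\to R_4)=0$.
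\end{remark}

\begin{remark}
Both ends of \eqref{range} can be computed exactly from the $a_j$, and this recovers the refinements in \cite[Remarks 3.4 and 3.6]{EEL}. For instance, a cubic fourfold has $(a_1,a_2,a_3)=(0,1,2)$. With $(q,b,d)=(3,0,8)$, the range runs from $127+100+74=301$ to $1035-4-15=1016$.
\end{remark}

We close by removing the Cohen-Macaulay hypothesis, which was used only to obtain \eqref{transfer}.

\begin{corollary}\label{general}
Let $R$ be any standard graded $\kk$-algebra of dimension $n+1\ge2$, with a linear system of parameters $x_0,\dots,x_n$. Then Theorem~\ref{ACM} holds for $R$, with $r_d=\dim R_d$, provided that $\delta$ and $c$ are taken to be the length and the top degree of $R/(x_0,\dots,x_n)$.
\end{corollary}

\begin{proof}
By Nakayama's lemma, $R$ is generated as a module over $S=\kk[x_0,\dots,x_n]$ by $\delta$ homogeneous elements with degrees in $[0,c]$. This gives the second part of \eqref{transfer}. The first part follows from Hochster's theorem \cite{Hochster} that a regular Noetherian ring containing a field is a direct summand, as a module, of each of its module-finite extension rings. The rest of the proof is unchanged.
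\end{proof}

A linear system of parameters exists after extending the field. So for every standard graded algebra $R$ of dimension $n+1$, every $b\ge0$ and every $q\in[1,n]$, there are constants $C_1$ and $C_2$ such that, for all large $d$,
\[
K_{p,q}(R,b;d)\ \ne\ 0\qquad\text{whenever}\qquad C_1d^{q-1}\ \le\ p\ \le\ r_d-C_2d^{n-q}.
\]
For these algebras and twists, this is the assertion of \cite[Conjecture 3.8]{EEL}.

\begin{thebibliography}{9}

\bibitem{Bruce}
J. Bruce, \emph{Asymptotic syzygies in the setting of semi-ample growth}, arXiv:1904.04944.

\bibitem{BCR}
W. Bruns, A. Conca and T. R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011), 761--779.

\bibitem{EEL}
L. Ein, D. Erman and R. Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016), 211--222. Statements are cited as in arXiv:1501.01612.

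\bibitem{EL}
L. Ein and R. Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem{Survey}
L. Ein and R. Lazarsfeld, \emph{Syzygies of projective varieties of large degree: recent progress and open problems}, arXiv:1605.07477.

\bibitem{Hochster}
M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem{Martinova}
B. Martinova, \emph{Asymptotic syzygies of weighted projective spaces}, arXiv:2510.12708.

\bibitem{OP}
G. Ottaviani and R. Paoletti, \emph{Syzygies of Veronese embeddings}, Compositio Math. \textbf{125} (2001), 31--37.

\bibitem{Park}
J. Park, \emph{Asymptotic nonvanishing of syzygies of algebraic varieties}, arXiv:2305.15802.

\end{thebibliography}

\end{document}
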